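# Peak velocity, vorticity moments and length scales in solutions of the three-dimensional Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaled vorticity moments $D_m=(\varpi_0^{-1}\Omega_m)^{\alpha_m}$, $\alpha_m=2m/(4m-3)$, of a periodic Navier–Stokes flow are known to have time averages of order at most $Gr^2$, or $Re^3$. Their length scales therefore obey $L\lambda_m^{-1}\le c\,Re^{3-9/4m}$. Here the whole distribution in time of the maximum vorticity is compared with that of a wavenumber built from the velocity. For every Leray–Hopf solution with narrow-band forcing this gives
$$
L\lambda_m^{-1}\le c\,Re^{3/4m}\,Re_\infty^{\,1-1/m},\qquad 1\le m\le\infty ,
$$
where $Re_\infty$ is the Reynolds number of the time-averaged peak speed. Since $Re_\infty\le c\,Re^3$ always holds, the known estimate is the worst case of the new one. It is also proved that
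$$
\langle D_m\rangle\le 96^{-\frac{4m-4}{4m-3}}\langle D_1\rangle+O(Gr^{2/5}),
$$
and that at large $Gr$ the numerically observed ordering $D_m<D_1$ holds for all $m>1$ except on a fraction of time below $1/20000$. The power of $Gr$ alone is not lowered. For steady flows with general forces, making the constant arbitrarily small is shown to be equivalent to Leray's Liouville conjecture.

## 1 Introduction

Since Leray's construction of weak solutions [1], most of what is known for all time about the three-dimensional Navier–Stokes equations has taken the form of time averages. Foias, Guillopé and Temam [2] bounded such averages for every Sobolev norm. Gibbon [3] recast their estimates in terms of the $L^{2m}$-norms $\Omega_m$ of the vorticity. With the method of Doering and Foias [4] he then obtained, for weak solutions [5],
$$
\langle D_m\rangle\le c\,\min\{Gr^2,Re^3\},\qquad L\lambda_m^{-1}:=\langle D_m\rangle^{1/2\alpha_m}\le c\,Re^{3-9/4m}. \tag{1.1}
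$$
In [3] the first of these leads to a bound $\Omega_m\lesssim\varpi_0Gr^4$, punctured at the junctions between good and bad intervals. The corresponding length lies far below molecular scales.

Later work has extended (1.1) to all derivatives [6], and there are related estimates with lower spatial integrability [7, 8]. These are still controlled by the total energy dissipation, and (1.1) remains the estimate in current use [9]. Other estimates of the smallest scale involve $\|\nabla u\|_\infty$ or $\langle\|u\|_\infty^2\rangle$ [10, 11], but assuming these quantities finite already implies regularity. Blow-up has now been constructed with smooth time-dependent forcing [12, 13], so estimates for such forces must allow for exceptional times.

Simulations suggest that (1.1) loses a great deal: the $D_m$ are found to descend with $m$, with $D_1$ well above the rest [14, 15]. Three questions arise.

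a) Can the right-hand side of (1.1) be replaced by a smaller quantity that is still finite for every weak solution?

b) Do the equations force $D_m$ to lie below $D_1$?

c) What prevents further improvement?

### 1.1 General strategy

The main idea is to compare level sets before averaging. A wavenumber $N(t)$ is defined from the dyadic components of the velocity. If $N(t)\le\Lambda$, then $D_\infty\le c\Lambda$ after a delay that depends only on $\Lambda$. At each fixed level this delay is a translation of the time axis, so it preserves measure. This gives Theorem 1 and, for narrow-band forcing,
$$
\langle D_m\rangle\le c\,Re^{3(1-\theta_m)}Re_\infty^{\theta_m},\qquad
L\lambda_m^{-1}\le c\,Re^{3/4m}Re_\infty^{1-1/m},\qquad \theta_m=\frac{4m-4}{4m-3}. \tag{1.2}
$$
No regularity is assumed, and $m=\infty$ is allowed. Question b) is answered in Theorems 2 and 3 through two differential inequalities with explicit constants. Theorem 4 addresses question c).

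Several ingredients are borrowed. Short-time smoothing from bounded data goes back to Leray [1]; see [16, 17] for Lebesgue and Besov data. The wavenumber $N$ is modelled on the dissipation wavenumber of Cheskidov and Shvydkoy [18]. The moving frame in Appendix A follows Vasseur [7], and the use of velocity increments follows [19]. Appendix B uses the division argument of [2], Miller's determinant estimate for enstrophy production [20], and a divergence-free form of Xie's pointwise inequality [21]. To my knowledge, the comparison of distributions, the bounds (1.2), and Theorems 2–4 are new.

### 1.2 Notation and functional setting

Units are chosen so that $L=\nu=1$, and hence $\varpi_0=\nu L^{-2}=1$. On $\mathcal V=\mathbb R^3/\mathbb Z^3$ consider
$$
u_t+u\cdot\nabla u=\Delta u-\nabla p+f,\qquad \operatorname{div}u=0,\qquad \omega=\operatorname{curl}u .
$$
Both $u$ and $f$ have zero mean. The force is smooth and divergence-free, may depend on time, and has $F<\infty$ in the notation below.

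| Quantity | Definition |
|---|---|
| Time averages | $\langle g\rangle_T=T^{-1}\int_0^Tg\,dt$, $\ \langle g\rangle=\limsup_{T\to\infty}\langle g\rangle_T$ |
| Moments | $\Omega_m=\lVert\omega\rVert_{2m}$, $\ D_m=\Omega_m^{\alpha_m}$, $\ \alpha_\infty=\frac12$, $\ \theta_\infty=1$ |
| Reynolds numbers | $Re=\langle\lVert u\rVert_2^2\rangle^{1/2}$, $\ Re_6=\langle\lVert u\rVert_6^2\rangle^{1/2}$, $\ Re_\infty=\langle\lVert u\rVert_\infty\rangle$ |
| Forcing wavenumber | $F=1+\sup_t\big(\lVert\nabla f\rVert_2^{2/5}+\lVert\nabla^2f\rVert_2^{2/7}\big)$ |

As in [5], the additive $\varpi_0$ in the definition of $\Omega_m$ in [3] is omitted. Agmon's inequality gives $\|f\|_\infty\le cF^3$. Hölder's inequality gives
$$
D_m\le D_1^{1-\theta_m}D_\infty^{\theta_m}. \tag{1.3}
$$

The forcing is called *narrow-band* in the case treated in [3]: $f$ is steady, is supported on the wavevectors $|\xi|=2\pi$, and $Gr=(2\pi)^{-3}\|f\|_2\ge1$. Then $F\le c\,Gr^{2/5}$.

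A *solution* means a Leray–Hopf solution satisfying the energy inequality from time $0$ and from almost every later time. Leray's structure theorem [1, 2, 22] is used in the following form. There is an open set $\mathcal R\subset(0,\infty)$, with complement of measure zero, on which $u$ is smooth. At each finite right endpoint of a component of $\mathcal R$, $D_1(t)\to\infty$.

The *upper density* of a set of times is the average $\langle\cdot\rangle$ of its indicator function. Constants $c$ never depend on $u$, $f$, $m$ or $T$.

## 2 Some properties of the $D_m(t)$

### 2.1 A delayed estimate and a time average

Let $u=\sum_{j\ge0}u_j$ be a smooth Littlewood–Paley decomposition, with the spectrum of $u_j$ in $k_j/2\le|\xi|\le2k_j$ and $k_j=2^j$. Fix $0<\sigma<1$; constants in this subsection may depend on it. Define
$$
w_j(\Lambda)=\Lambda\max\Big\{\frac{k_j}{\Lambda},\frac{\Lambda}{k_j}\Big\}^{\sigma},\qquad
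N(t)=\inf\big\{\Lambda>0:\ \|u_j(t)\|_\infty\le w_j(\Lambda)\ \text{for all }j\big\}. \tag{2.1}
$$
Each $w_j$ is continuous and increasing. The condition $N\le\Lambda$ says that eddies of size $\Lambda^{-1}$ have Reynolds number at most of order one. Both larger and smaller eddies may move faster.

**Proposition 1.** *There are $\tau\in(0,1]$ and $c_*$, depending only on $\sigma$, with the following property. If $t_0\in\mathcal R$ and $\Lambda\ge\max\{N(t_0),F\}$, then $[t_0,t_0+\tau\Lambda^{-2}]\subset\mathcal R$ and*
$$
D_\infty(t_0+\tau\Lambda^{-2})\le c_*\Lambda .
$$

**Theorem 1.** *For every solution, every $T>0$ and every $\Lambda\ge F$,*
$$
\big|\{t<T:\ D_\infty(t)>c_*\Lambda\}\big|\ \le\ \big|\{t<T:\ N(t)>\Lambda\}\big|+\Lambda^{-2}. \tag{2.2}
$$
*Consequently, for $1\le m\le\infty$,*
$$
\langle D_m\rangle_T\le\langle D_1\rangle_T^{1-\theta_m}\Big[c_*\big(\langle N\rangle_T+F+T^{-1}\big)\Big]^{\theta_m}. \tag{2.3}
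$$

**Remark 1.** Bernstein's inequality gives $\|u_j\|_\infty\le ck_j^{-1}D_\infty^2\le ck_j^{-\sigma}D_\infty^2$, so that $N\le cD_\infty^{2/(1+\sigma)}$. This exponent tends to $1$ as $\sigma\to1$. Thus (2.2) loses an arbitrarily small power of the level, for every solution.

The next lemma allows $F$ to be discarded. It uses the Doering–Foias device of testing the equation with the force [4].

**Lemma 1.** *For narrow-band forcing and $\delta>0$, the set $\{t:\|u(t)\|_2\le\delta\,Gr^{1/2}\}$ has upper density at most $c\delta$.*

**Corollary 1.** *Every solution satisfies*
$$
\langle D_\infty\rangle\le c\,(Re_\infty+F),\qquad Re_\infty\le c\,(Re_6^2+F),\qquad Re_6^2\le c\,\langle D_1\rangle<\infty . \tag{2.4}
$$
*For narrow-band forcing the terms $F$ can be omitted, $Re_\infty\le c\min\{Gr^2,Re^3\}$, and (1.2) holds.*

Theorem 1 also identifies which part of the dissipation matters.

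**Corollary 2.** *Let $\varepsilon_j=\langle\|\nabla u_j\|_2^2\rangle_T$ and $\frac12<\sigma<1$. For every $K\ge F$,*
$$
\langle D_\infty\rangle_T\le c\Big(K+\sum_j\min\{1,k_j/K\}^{1+2\sigma}\,\varepsilon_j+T^{-1}\Big). \tag{2.5}
$$

**Remark 2.** For narrow-band forcing and large $T$, $\sum_j\varepsilon_j\le c\,Gr^2$. Let $Gr$ be large and take $K$ to be a small multiple of $Gr^2$. Then (1.3) and (2.5) show that $\langle D_m\rangle_T$, $m>1$, can be of order $Gr^2$ only if dissipation of order $Gr^2$ occurs at wavenumbers of order $Gr^2$ or higher.

These results are proved in Appendix A.

### 2.2 How large is the constant in the time average?

Write $P=\|\nabla\omega\|_2^2$ and $Q=\|\Delta\omega\|_2^2$.

**Proposition 2.** *There are absolute constants $M_1,M_2,\mu_0\ge1$ such that*
$$
X=D_1+M_1F,\qquad W=P+(M_2F)^3,\qquad R=Q+\mu_0^2P
$$
*satisfy, on $\mathcal R$,*
$$
2\dot X+W\le aX^3,\qquad \tfrac23\dot W+R\le bW^{5/3},\qquad D_\infty\le\gamma\,(WR)^{1/8}, \tag{2.6}
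$$
*where $a=49^{-3}$, $b=0.38$ and $\gamma=0.572$.*

**Theorem 2.** *For every solution and $1\le m\le\infty$,*
$$
\langle D_m\rangle_T\le 96^{-\theta_m}\big(\langle D_1\rangle_T+M_1F+cT^{-1}\big). \tag{2.7}
$$

**Remark 3.** For narrow-band forcing, the energy and Poincaré inequalities give $\langle D_1\rangle\le(2\pi)^4Gr^2$. To leading order, the unspecified constant $c_{av}$ of [3] can therefore be taken to be $96^{-\theta_m}(2\pi)^4$. Lemma 1 gives $\langle D_1\rangle\ge Gr/c$, so $M_1F$ is of lower order for every solution.

The proofs are in Appendix B.

## 3 Good and bad times

### 3.1 The ratio $D_m/D_1$

The analysis in [3] leaves the size of the bad intervals undetermined. Theorem 1 gives an upper bound whose exceptional set is measured. Suppose $\|u\|_\infty$ exceeds a level $U\ge F$ only on a set of upper density $\eta$. Since $N\le c\|u\|_\infty$, (2.2) gives
$$
\Omega_m(t)\le c\,U^2\qquad\text{for all }1\le m\le\infty
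$$
outside a set of upper density at most $\eta$. For narrow-band forcing, Chebyshev's inequality allows $U=c\,Re_\infty/\eta$. The level $Gr^4$ of the punctured bound is thus replaced by $\eta^{-2}Re_\infty^2$.

The ordering of the moments has a much smaller exceptional set.

**Theorem 3.** *Let $\mathcal B$ be the set of times at which $D_m\ge\max\{D_1,100M_1F\}$ for at least one $m\in(1,\infty]$. Then*
$$
|\mathcal B\cap(0,T)|\le95^{-24/11}(T+c),\qquad\text{where } 95^{-24/11}<\tfrac1{20000}. \tag{3.1}
$$
*For narrow-band forcing, $D_m(t)<D_1(t)$ for all $m\in(1,\infty]$ outside a set of upper density at most $95^{-24/11}+c\,Gr^{-3/10}$.*

The proof is in Appendix B. The theorem accounts for the position of $D_1$ in the simulations [14, 15]. It does not prove the full chain $D_{m+1}<D_m$ seen there.

### 3.2 Can the bounds be lowered further?

A *D-solution* is a smooth steady solution $U$ of the unforced equations on $\mathbb R^3$ with $\nabla U\in L^2$ and $U\to0$ at infinity. Leray's Liouville problem asks whether every D-solution vanishes. To my knowledge it is still open [23, 24].

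**Theorem 4.** *Fix $1<m\le\infty$. The following are equivalent.*

*(i) Every D-solution is zero.*

*(ii) For each $\delta>0$ there is $C_\delta$ such that every smooth steady solution on $\mathcal V$, with any steady force, satisfies $D_m\le\delta D_1+C_\delta F$.*

The proof is in Appendix C. Replacing $96^{-\theta_m}$ in (2.7) by an arbitrarily small number, at the cost of a larger multiple of $F$, would therefore solve Leray's problem. So would lowering the power of $Re_\infty$ in the first inequality of (2.4), because $Re_\infty\le c(\langle D_1\rangle+F)$. The forces used to prove (ii)$\Rightarrow$(i) are not narrow-band, so an argument special to that class is not excluded.

## 4 Conclusion: how small can the length scales be?

By (1.3) and Corollary 1, the exponent of $Re$ in the bound on $L\lambda_m^{-1}$ is as follows.

| | general $m$ | $m=1$ | $m=2$ | $m=3$ | $m=\infty$ |
|---|---|---|---|---|---|
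| Worst case, (1.1) | $3-\frac9{4m}$ | $3/4$ | $15/8$ | $9/4$ | $3$ |
| Flows with $Re_6\le c\,Re$ | $2-\frac5{4m}$ | $3/4$ | $11/8$ | $19/12$ | $2$ |
| Flows with $Re_\infty\le c\,Re$ | $1-\frac1{4m}$ | $3/4$ | $7/8$ | $11/12$ | $1$ |

Like $Re$, the numbers $Re_6$ and $Re_\infty$ measure the response of the flow and are finite for every solution. Inequality (1.2) is unconditional, but it has not been proved that these three numbers are comparable.

In physical units the smallest length in the hierarchy obeys
$$
\lambda_\infty\ge\frac{\nu}{c\,\langle\|u\|_\infty\rangle}.
$$
In a gas, $\nu$ is of the order of the sound speed times the mean free path. Up to a constant, $\lambda_\infty$ is therefore at least the mean free path divided by the time-averaged peak Mach number. The submolecular scales discussed in [3] can be attained in the time average only if the peak speed is, on average, already too large for an incompressible model.

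## A Proofs of the results in §2.1

### Proposition 1

Replace $u$ by $\Lambda^{-1}u(x/\Lambda,\,t_0+t/\Lambda^2)$, regarded as a bounded periodic field on $\mathbb R^3$. The new force satisfies $|f|\le c$. Label the blocks $u_k$ by their rescaled wavenumbers $k=k_j/\Lambda$. Then $\|u_k(0)\|_\infty\le\max\{k,k^{-1}\}^\sigma$. Work at times $t\le1$ before the first singular time.

**1) An inequality for each block.** Fix $k$, $x$ and $t$. Let $z(s)$ solve $\dot z=\sum_{l\le k}u_l(z,s)$ with $z(t)=x$, and set $v(y,s)=u(z(s)+y,s)$. With $\mathbb P$ the Leray projector,
$$
\partial_sv-\Delta v=-\mathbb P\operatorname{div}\big[(v-\dot z)\otimes(v-\dot z)\big]+f(z+y,s).
$$
Bernstein's inequality gives
$$
|v(y,s)-\dot z(s)|\le c\,(1+k|y|)\,\Theta_k(s),\qquad \Theta_k=\sum_l\min\{1,l/k\}\,\|u_l\|_\infty .
$$
The block of $e^{t\Delta}\mathbb P\operatorname{div}$ at wavenumber $k$ has a smooth symbol supported in $k/2\le|\xi|\le2k$. Integration by parts in $\xi$ bounds its kernel by $ce^{-k^2t/8}k^4(1+k|y|)^{-6}$. In the same way, $\|e^{t\Delta}u_k\|_\infty\le ce^{-k^2t/8}\|u_k\|_\infty$. Evaluate Duhamel's formula at $y=0$ and take the supremum over $x$:
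$$
\|u_k(t)\|_\infty\le ce^{-k^2t/8}\|u_k(0)\|_\infty+c\int_0^te^{-k^2(t-s)/8}\big(k\,\Theta_k(s)^2+1\big)\,ds. \tag{A.1}
$$

**2) Closing the inequalities.** Put
$$
g_k(t)=\begin{cases}k^{-\sigma},&k\le1,\\ k^\sigma(1+k^2t)^{-1},&k>1,\end{cases}
\qquad A(t)=\sup_{s\le t}\,\sup_k\frac{\|u_k(s)\|_\infty}{g_k(s)} .
$$
Then $A(0)\le1$. By smoothness the quotient tends to zero as $k\to\infty$, locally uniformly in time, so $A$ is finite and continuous. Two elementary bounds are needed:
$$
\sum_l\frac{l^\beta}{1+l^2s}\le cs^{-\beta/2}\quad(0<\beta<2),\qquad
\int_0^te^{-k^2(t-s)/8}s^{-\beta}ds\le\frac{c\,t^{1-\beta}}{1+k^2t}\quad(0\le\beta<1). \tag{A.2}
$$
They follow by splitting at $l=s^{-1/2}$ and at $s=t/2$ respectively.

For $k\le1$, summing the geometric series gives $\Theta_k\le cA(k^{-\sigma}+s^{-\sigma/2})$. Hence
$$
\int_0^tk\,\Theta_k^2\,ds\le cA^2\big(k^{1-2\sigma}t+kt^{1-\sigma}\big)\le cA^2t^{1-\sigma}g_k .
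$$

For $k>1$, the blocks $l\le1$ contribute at most $cA/k$ to $\Theta_k$. For $l>1$ use $\min\{1,l/k\}\le(l/k)^{(1-\sigma)/2}$ and the first bound in (A.2). This yields
$$
\Theta_k\le cA\,k^{-(1-\sigma)/2}s^{-(1+\sigma)/4},\qquad k\,\Theta_k^2\le cA^2k^\sigma s^{-(1+\sigma)/2}.
$$
By the second bound in (A.2), the nonlinear term in (A.1) is at most $cA^2t^{(1-\sigma)/2}g_k(t)$.

In both cases the data and the force contribute at most $cg_k(t)$. Thus, for some $C_1=C_1(\sigma)\ge1$,
$$
A(t)\le C_1+C_1t^{(1-\sigma)/2}A(t)^2 .
$$
Choose $\tau$ with $8C_1^2\tau^{(1-\sigma)/2}=1$. By continuity, $A$ cannot reach $2C_1$ while $t\le\tau$.

**3) Continuation.** By (A.2) with $\beta=1+\sigma$,
$$
\|\nabla u(t)\|_\infty\le c\sum_kk\,g_k(t)\le c\,t^{-(1+\sigma)/2}. \tag{A.3}
$$
This is integrable in time. The inequality $\frac12\dot D_1\le\|\nabla u\|_\infty D_1+\|\nabla f\|_2D_1^{1/2}$ then keeps $D_1$ bounded, so there is no singular time in $(0,\tau]$. Evaluate (A.3) at $t=\tau$ and undo the scaling. ∎

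### Theorem 1

Let $h=\tau\Lambda^{-2}$. Suppose $h<t<T$ and $D_\infty(t)>c_*\Lambda$. By Proposition 1, either $t-h\notin\mathcal R$ or $N(t-h)>\Lambda$. The first alternative has measure zero, and $h\le\Lambda^{-2}$. This proves (2.2).

Integrate (2.2) over $\Lambda\ge F$, and bound the left-hand side by $T$ when $\Lambda<F$. This gives
$$
\int_0^TD_\infty\,dt\le c_*\Big(FT+\int_0^TN\,dt+1\Big).
$$
Now (1.3) and Hölder's inequality give (2.3). ∎

### Lemma 1

Let $\phi=\|f\|_2\ge1$, $e=f/\phi$ and $y(t)=\int u\cdot e\,dV$. The weak form of the equation gives
$$
\dot y\ge\phi-c\|u\|_2^2-c\|u\|_2 .
$$
For a small absolute $c_0$, therefore, $\dot y\ge\phi/2$ whenever $\|u\|_2\le\rho:=c_0\phi^{1/2}$.

Suppose $s\in\mathcal R$ and $\|u(s)\|_2\le\delta\rho$ with $\delta\le\frac12$. The energy inequality gives $\|u(t)\|_2\le\|u(s)\|_2+\phi(t-s)$, which is at most $\rho$ for $0\le t-s\le\rho/2\phi$. For these times,
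$$
\|u(t)\|_2\ge y(t)\ge-\delta\rho+\tfrac12\phi\,(t-s).
$$
This exceeds $\delta\rho$ once $t-s>4\delta\rho/\phi$. In any interval of length $\rho/2\phi$, the regular times with $\|u\|_2\le\delta\rho$ thus form a set of diameter at most $4\delta\rho/\phi$. Their upper density is at most $8\delta$. For $\delta>\frac12$ this bound is trivial. Since $\rho$ is a fixed multiple of $Gr^{1/2}$, the lemma follows. ∎

### Corollary 1

Take $\sigma=\frac12$. Then $w_j(\Lambda)\ge\Lambda$ and $w_j(\Lambda)\ge(k_j\Lambda)^{1/2}$, while Bernstein's inequality gives
$$
\|u_j\|_\infty\le c\min\big\{\|u\|_\infty,\ k_j^{1/2}\|u\|_6,\ k_j^{-1}D_\infty^2\big\}. \tag{A.4}
$$
Hence $N\le c\min\{\|u\|_\infty,\|u\|_6^2\}$. Theorem 1 gives the first inequality in (2.4), and also $\langle D_\infty\rangle\le c(Re_6^2+F)$.

Summing the smaller of the last two bounds in (A.4) over $j$ gives $\|u\|_\infty\le c\|u\|_6^{2/3}D_\infty^{2/3}$. Hölder's inequality in time then gives the second inequality in (2.4). The third follows from the Sobolev and energy inequalities.

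For narrow-band forcing, Lemma 1 gives $\langle\|u\|_2\rangle\ge Gr^{1/2}/c$. Each of $Re$, $Re_6$ and $Re_\infty$ is at least this large, so $F$ can be absorbed. The energy inequality gives $\langle D_1\rangle\le c\,Gr\,Re\le c\,Re^3$, and with Poincaré's inequality also $\langle D_1\rangle\le c\,Gr^2$. Finally, (1.3) gives (1.2). ∎

### Corollary 2

Since $\|u_j\|_\infty^2\le ck_j\|\nabla u_j\|_2^2$, Chebyshev's inequality gives
$$
T^{-1}|\{t<T:N>\Lambda\}|\le c\sum_j\frac{k_j\varepsilon_j}{w_j(\Lambda)^2}.
$$
Integrate over $\Lambda\ge K$. The range $\Lambda\ge\max\{K,k_j\}$ contributes at most $c\min\{1,k_j/K\}^{1+2\sigma}\varepsilon_j$. The range $K\le\Lambda<k_j$ occurs only if $k_j>K$, and contributes at most
$$
c\,\varepsilon_jk_j^{1-2\sigma}\int_0^{k_j}\Lambda^{2\sigma-2}d\Lambda=\frac{c\,\varepsilon_j}{2\sigma-1}.
$$
This bounds $\langle N\rangle_T-K$, and Theorem 1 completes the proof. ∎

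## B Proofs of Proposition 2 and Theorems 2 and 3

### Proposition 2

Let $S$ be the strain matrix and $|S|$ its Frobenius norm. Then $\|S\|_2^2=D_1/2$ and $\|\nabla S\|_2^2=P/2$. Any symmetric trace-free $3\times3$ matrix satisfies
$$
|\det S|\le\frac{|S|^3}{3\sqrt6},\qquad |S|_{\rm op}^2\le\tfrac23|S|^2 .
$$
A small absolute $\epsilon>0$ is fixed in step 4.

**1) The enstrophy.** Aubin's form of the sharp Sobolev inequality [25] states that, for some $B=B(\epsilon)$,
$$
\|g\|_6^2\le(1+\epsilon)K_S^2\big(\|\nabla g\|_2^2+B\|g\|_2^2\big),\qquad K_S^6=\frac{16}{27\pi^4}.
$$
Apply it to $g=|S|$ and put $P'=P+BD_1$. Betchov's identity $\int\omega\cdot S\omega=-4\int\det S$ (see [20]) gives
$$
\int\omega\cdot S\omega\,dV\le\frac4{3\sqrt6}\|S\|_2^{3/2}\|S\|_6^{3/2}\le(a_\epsilon D_1^3)^{1/4}P'^{\,3/4},\qquad a_\epsilon=\frac{16(1+\epsilon)^3}{3^9\pi^4}.
$$
By Young's inequality this is at most $\frac14a_\epsilon D_1^3+\frac34P'$. Insert it in $\frac12\dot D_1+P=\int\omega\cdot(S\omega+\operatorname{curl}f)\,dV$ to obtain
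$$
2\dot D_1+P\le a_\epsilon D_1^3+4BD_1+4F^{5/2}D_1^{1/2}. \tag{B.1}
$$

**2) Pointwise bounds.** Let $e$ be a unit vector making an angle $\vartheta$ with the wavevector $\xi\in2\pi\mathbb Z^3\setminus\{0\}$. Both $\hat u(\xi)$ and $\hat\omega(\xi)$ are orthogonal to $\xi$, so
$$
|e\cdot\hat\omega|\le\sin\vartheta\,|\hat\omega|,\qquad |e\cdot\hat Se|\le|\sin\vartheta\cos\vartheta|\,|\hat\omega| .
$$
Call either angular factor $\chi$. The spherical means $\overline{\chi^2}$ are $2/3$ and $2/15$ respectively. For $\mu>0$, the Cauchy–Schwarz inequality gives
$$
\Big(\sum_\xi\chi|\hat\omega|\Big)^2\le\Sigma_\mu\,(\mu^2P+Q),\qquad \Sigma_\mu=\sum_\xi\frac{\chi^2}{|\xi|^2(\mu^2+|\xi|^2)} .
$$
The quantity $\mu\Sigma_\mu$ is a Riemann sum. As $\mu\to\infty$, uniformly in $e$,
$$
\mu\Sigma_\mu\to\frac1{(2\pi)^3}\int_{\mathbb R^3}\frac{\chi^2\,d\xi}{|\xi|^2(1+|\xi|^2)}=\frac{\overline{\chi^2}}{4\pi}.
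$$
Choose $\mu_0\ge1$ so that $\mu\Sigma_\mu\le(1+\epsilon)\overline{\chi^2}/4\pi$ for $\mu\ge\mu_0$. Take $\mu^2=R/P$, the case $P=0$ being trivial. Then $\mu^2P+Q\le2R$, and
$$
\|\omega\|_\infty^2\le\frac{1+\epsilon}{3\pi}(PR)^{1/2},\qquad \sup_x|S|_{\rm op}^2\le\frac{1+\epsilon}{15\pi}(PR)^{1/2}. \tag{B.2}
$$

**3) The vorticity gradient.** With summation over repeated indices,
$$
\tfrac12\dot P+Q=\int\Big[\partial_k\omega\cdot S\partial_k\omega-S_{jk}\,\partial_j\omega\cdot\partial_k\omega+\partial_k\omega\cdot(\partial_kS)\omega+\partial_k\omega\cdot\partial_k\operatorname{curl}f\Big]dV .
$$
Each of the first two terms is at most $P\sup_x|S|_{\rm op}$. The third is at most $\|\omega\|_\infty P^{1/2}(\frac23\cdot\frac P2)^{1/2}$. By (B.2), the sum of these three is at most $\beta_\epsilon P^{5/4}R^{1/4}$, where
$$
\beta_\epsilon=(1+\epsilon)^{1/2}\Big(\frac2{\sqrt{15\pi}}+\frac1{3\sqrt\pi}\Big).
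$$
Young's inequality bounds this by $\frac34\beta_\epsilon^{4/3}P^{5/3}+\frac14R$. Hence
$$
\tfrac23\dot P+R\le\beta_\epsilon^{4/3}P^{5/3}+\tfrac43\mu_0^2P+\tfrac43F^{7/2}P^{1/2}. \tag{B.3}
$$

**4) The constants.** At $\epsilon=0$,
$$
a_0<8.35\times10^{-6}<49^{-3},\qquad \beta_0<0.48<0.38^{3/4},\qquad (3\pi)^{-1/4}<0.572 .
$$
Fix $\epsilon$ so that $a_\epsilon<a$, $\beta_\epsilon^{4/3}<b$ and $(1+\epsilon)/3\pi<\gamma^4$. Then (B.2) gives the third inequality in (2.6).

The last two terms of (B.3) are at most $\frac43(\mu_0^2M_2^{-2}+M_2^{-7/2})W^{5/3}$. A large $M_2$ therefore gives the second inequality in (2.6).

Finally, (B.1) gives
$$
2\dot X+W\le\big(a_\epsilon+4BM_1^{-2}+4M_1^{-5/2}+(M_2/M_1)^3\big)X^3 .
$$
A large $M_1$ gives the first inequality. ∎

### Averaging across singular times

Suppose $Y\ge1$ is smooth on $\mathcal R$ and tends to infinity at each finite right endpoint of a component. Suppose also that $d\,\dot Y+Z\le\kappa Y^n$ on $\mathcal R$, with $Z\ge0$ and constants $d,\kappa>0$. Then, for $r>1$,
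$$
\langle ZY^{-r}\rangle_T\le\kappa\langle Y^{n-r}\rangle_T+\frac d{(r-1)T}. \tag{B.4}
$$
To see this, divide by $Y^r$ and integrate over $[s,t]$ inside a component of $\mathcal R\cap(0,T)$. The boundary term is at most $dY(t)^{1-r}/(r-1)$. Let $[s,t]$ exhaust the component. This bound tends to zero unless the component ends at $T$, in which case it is at most $d/(r-1)$. Summing over the components gives (B.4).

Both $X$ and $W$ qualify, since $P\ge4\pi^2D_1$. Thus (2.6) gives
$$
\langle WX^{-2}\rangle_T\le a\langle X\rangle_T+2T^{-1},\qquad \langle RW^{-4/3}\rangle_T\le b\langle W^{1/3}\rangle_T+2T^{-1}, \tag{B.5}
$$
$$
\langle WX^{-3}\rangle_T\le a+T^{-1},\qquad \langle RW^{-5/3}\rangle_T\le b+T^{-1}. \tag{B.6}
$$
Note also that
$$
\gamma\,b^{1/8}a^{1/3}<\frac{0.572\times0.887}{49}<\frac1{96}. \tag{B.7}
$$

### Theorem 2

By Hölder's inequality and (B.5),
$$
\langle W^{1/3}\rangle_T\le\langle WX^{-2}\rangle_T^{1/3}\langle X\rangle_T^{2/3}\le a^{1/3}\big(\langle X\rangle_T+cT^{-1}\big).
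$$
In the same way,
$$
\langle D_\infty\rangle_T\le\gamma\,\langle RW^{-4/3}\rangle_T^{1/8}\langle W^{1/3}\rangle_T^{7/8}\le\gamma\,b^{1/8}a^{1/3}\big(\langle X\rangle_T+cT^{-1}\big).
$$
Now use (B.7) and (1.3). ∎

### Theorem 3

By (2.6), $D_\infty/X\le\gamma\,(WX^{-3})^{1/3}(RW^{-5/3})^{1/8}$. Hölder's inequality, (B.6) and (B.7) give
$$
\big\langle(D_\infty/X)^{24/11}\big\rangle_T\le\gamma^{24/11}(a+T^{-1})^{8/11}(b+T^{-1})^{3/11}\le96^{-24/11}(1+cT^{-1}).
$$
If $D_m\ge D_1$ for some $m>1$, then (1.3) forces $D_\infty\ge D_m$. On $\mathcal B$, therefore, $X\le1.01\,D_\infty$. Since $1.01/96<1/95$, Chebyshev's inequality gives (3.1).

For narrow-band forcing, it remains to consider the times at which $D_1<100M_1F$. At these times $\|u\|_2\le c\,Gr^{1/5}$. By Lemma 1 their upper density is at most $c\,Gr^{-3/10}$. ∎

## C Proof of Theorem 4

**(i)$\Rightarrow$(ii).** By (1.3) it suffices to treat $m=\infty$. If (ii) fails for some $\delta$, there are steady solutions $u^{(n)}$ with
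$$
\Lambda_n:=D_\infty>\delta D_1+nF .
$$
Let $x_n$ maximise $|\omega^{(n)}|$, and put $U_n(y)=\Lambda_n^{-1}u^{(n)}(x_n+y/\Lambda_n)$. Then $|\operatorname{curl}U_n(0)|=1$. The period $\Lambda_n$ tends to infinity, and the rescaled force is at most $cn^{-3}$.

For steady solutions, (2.6) gives $P\le cX^3$ and $Q\le cX^5$. Also $X/\Lambda_n$ is bounded. Over a period cell, $\nabla U_n$ is therefore bounded in $H^2$ and $U_n$ is bounded in $L^6$.

A subsequence converges in $C^1_{\rm loc}$ to a steady unforced weak solution $U$ with $U\in L^6$, $\nabla U\in H^2$ and $|\operatorname{curl}U(0)|=1$. This solution is smooth by elliptic regularity. It tends to zero at infinity, being uniformly continuous and in $L^6$. This contradicts (i).

**(ii)$\Rightarrow$(i).** Let $U$ be a D-solution. Then $U\in L^6\cap L^\infty$ and
$$
\Delta\operatorname{curl}U=\operatorname{curl}(U\cdot\nabla U).
$$
If $\nabla U\in H^r$ for an integer $r\ge0$, then $U\cdot\nabla U\in H^r$, and the Fourier transform gives $\nabla U\in H^{r+1}$. In particular $\nabla U\in H^3$.

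Choose divergence-free $U_n\in C_c^\infty(\mathbb R^3)$ with $\nabla U_n\to\nabla U$ in $H^3$. To construct them, first approximate $\hat U$ by smooth transverse fields compactly supported away from the origin. Then cut off their vector potentials, which are Schwartz functions. It follows that $U_n\to U$ in $L^6\cap L^\infty$. Hence
$$
h_n=-\Delta U_n+U_n\cdot\nabla U_n\qquad\text{satisfies}\qquad \operatorname{curl}h_n\to0\ \text{ in }H^1 .
$$

For large $\ell$ the field $u(x)=\ell U_n(\ell x)$ fits in one period cell. It has zero mean and is a steady solution on $\mathcal V$ with force $f=\mathbb P[\ell^3h_n(\ell\,\cdot)]$. By scaling,
$$
D_m=\ell\,\|\operatorname{curl}U_n\|_{2m}^{\alpha_m},\qquad
F=1+\ell\big(\|\operatorname{curl}h_n\|_2^{2/5}+\|\nabla\operatorname{curl}h_n\|_2^{2/7}\big).
$$
Insert these in (ii), divide by $\ell$, and let $\ell\to\infty$ and then $n\to\infty$. The result is
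$$
\|\operatorname{curl}U\|_{2m}^{\alpha_m}\le\delta\,\|\operatorname{curl}U\|_2^2\qquad\text{for every }\delta>0 .
$$
Thus $\operatorname{curl}U=0$. So $U$ is harmonic and tends to zero at infinity, which gives $U=0$. ∎

## References

1. J. Leray, *Acta Math.* **63** (1934), 193–248.
2. C. Foias, C. Guillopé and R. Temam, New a priori estimates for Navier–Stokes equations in dimension 3, *Comm. PDE* **6** (1981), 329–359.
3. J. D. Gibbon, Regularity and singularity in solutions of the three-dimensional Navier–Stokes equations, *Proc. R. Soc. A* **466** (2010).
4. C. R. Doering and C. Foias, Energy dissipation in body-forced turbulence, *J. Fluid Mech.* **467** (2002), 289–306.
5. J. D. Gibbon, A hierarchy of length scales for weak solutions of the three-dimensional Navier–Stokes equations, arXiv:1012.3604.
6. J. D. Gibbon, Weak and strong solutions of the 3D Navier–Stokes equations and their relation to a chessboard of convergent inverse length scales, arXiv:1803.11518.
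7. A. Vasseur, Higher derivatives estimate for the 3D Navier–Stokes equation, arXiv:0904.2422.
8. A. Vasseur and J. Yang, Second derivatives estimate of suitable solutions to the 3D Navier–Stokes equations, *Arch. Ration. Mech. Anal.* **241** (2021).
9. J. D. Gibbon and D. Vincenzi, Is it true that no mathematical relation exists between the Navier–Stokes equations and the multifractal model?, arXiv:2603.19125.
10. W. D. Henshaw, H.-O. Kreiss and L. G. Reyna, Smallest scale estimates for the Navier–Stokes equations for incompressible fluids, *Arch. Ration. Mech. Anal.* **112** (1990).
11. C. R. Doering and J. D. Gibbon, *Applied Analysis of the Navier–Stokes Equations*, Cambridge University Press, 1995.
12. OpenAI, Finite time blowup for Navier–Stokes, manuscript, September 2026.
13. Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier–Stokes with smooth forcing, arXiv:2611.41379.
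14. D. Donzis, J. D. Gibbon, A. Gupta, R. M. Kerr, R. Pandit and D. Vincenzi, Vorticity moments in four numerical simulations of the 3D Navier–Stokes equations, arXiv:1302.1768.
15. J. D. Gibbon et al., Regimes of nonlinear depletion and regularity in the 3D Navier–Stokes equations, arXiv:1402.1080.
16. Z. Grujić and I. Kukavica, Space analyticity for the Navier–Stokes and related equations with initial data in $L^p$, *J. Funct. Anal.* **152** (1998).
17. J. P. Davies and G. S. Koch, arXiv:2212.12344.
18. A. Cheskidov and R. Shvydkoy, A unified approach to regularity problems for the 3D Navier–Stokes and Euler equations, *J. Math. Fluid Mech.* **16** (2014).
19. P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, *Comm. Math. Phys.* **165** (1994).
20. E. Miller, A regularity criterion for the Navier–Stokes equation involving only the middle eigenvalue of the strain tensor, *Arch. Ration. Mech. Anal.* **235** (2020).
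21. W. Xie, A sharp pointwise bound for functions with $L^2$-Laplacians and zero boundary values of arbitrary three-dimensional domains, *Indiana Univ. Math. J.* **40** (1991).
22. J. C. Robinson, J. L. Rodrigo and W. Sadowski, *The Three-Dimensional Navier–Stokes Equations*, Cambridge University Press, 2016.
23. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011, Chapter X.
24. N. Lerner, Wiener algebras methods for Liouville theorems on the stationary Navier–Stokes system, arXiv:2601.13916.
25. T. Aubin, Problèmes isopérimétriques et espaces de Sobolev, *J. Differential Geom.* **11** (1976), 573–598.
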